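\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\def\BF{{\mathbb{F}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\bk{{\boldsymbol{k}}}
\def\bl{{\boldsymbol{l}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bp{{\boldsymbol{p}}}
\def\bth{{\boldsymbol{\theta}}}
\def\bzero{{\boldsymbol{0}}}
\def\op{{\mathrm{op}}}
\def\Id{{\mathrm{Id}}}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\vdeg}{vdeg}

\begin{document}

\title{Slope factorizations of shuffle algebras via Hopf modules}
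\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem that the shuffle algebra of a doubled quiver is the ordered tensor product of its slope subalgebras, compatibly with the Hopf pairing and the universal $R$-matrix. The proof splits off one slope at a time, by means of the projector that appears in the fundamental theorem of Hopf modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver on a set of vertices $I$, possibly with loops and multiple edges. The quantum loop group of $Q$ has two halves $\CA^+$ and $\CA^-$, which are a shuffle algebra and its opposite. They are related by a Hopf pairing, whose canonical tensor:
$$
\CR' \in \CA^+ \ \widehat{\otimes} \ \CA^-
$$
is the off-diagonal part of the universal $R$-matrix. For each $\bm \in \BQ^I$, Negu\c{t} introduced in \cite{N R} the \textbf{slope} subalgebras:
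$$
\CB^\pm_{\bm} \subset \CA^\pm
$$
We write $\CR'_{\bm}$ for the canonical tensor of the pairing between $\CB^+_{\bm}$ and $\CB^-_{\bm}$. The aim of this note is to give a simpler proof of the main result of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{N R}}]
\label{thm:main}
Let $\bm \in \BQ^I$ and $\bth \in \BQ_{>0}^I$. Below, an arrow means that the factors are arranged by increasing $r$.

\emph{(a)} Multiplication gives isomorphisms of vector spaces:
\begin{equation}
\label{eqn:main iso}
\bigotimes_{r \in \BQ}^{\rightarrow} \CB^\pm_{\bm+r\bth} \xrightarrow{\ \sim \ } \CA^\pm
\end{equation}

\emph{(b)} If the elements $b_r^\pm \in \CB^\pm_{\bm+r\bth}$ are equal to $1$ for almost all $r$, then:
\begin{equation}
\label{eqn:main pairing}
\left\langle \prod_{r \in \BQ}^{\rightarrow} b^+_r, \prod_{r \in \BQ}^{\rightarrow} b^-_r \right\rangle = \prod_{r \in \BQ} \langle b^+_r, b^-_r \rangle
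\end{equation}

\emph{(c)} The pairing between $\CB^+_{\bm+r\bth}$ and $\CB^-_{\bm+r\bth}$ is non-degenerate for all $r$, and:
\begin{equation}
\label{eqn:main r}
\CR' = \prod_{r \in \BQ}^{\rightarrow} \CR'_{\bm+r\bth}
\end{equation}
\end{theorem}

\noindent Our proof takes place at a single slope $\bm$. An element of $\CA^+$ is a Laurent polynomial, and it has slope $\leq \bm$ if its growth obeys a certain bound whenever some of its variables go to infinity. Keeping the terms which attain this bound gives a coaction:
$$
\delta : \CA^+_{\leq \bm} \longrightarrow \CA^+_{\leq \bm} \otimes \CB^+_{\bm}
$$
Its coinvariants are the elements of slope $<\bm$, and a degree count shows that $\delta$ commutes with left multiplication by them. These two facts formally imply that:
\begin{equation}
\label{eqn:intro one}
\CA^+_{<\bm} \otimes \CB^+_{\bm} \xrightarrow{\ \sim \ } \CA^+_{\leq \bm}
\end{equation}
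with an inverse given by a one-line recursion. They also show that \eqref{eqn:intro one} respects the pairing. Theorem \ref{thm:main} follows by iterating \eqref{eqn:intro one}.

\medskip

\noindent Factorizations such as \eqref{eqn:main iso} go back to the elliptic Hall algebra \cite{BS} and to quantum toroidal algebras \cite{N Tor}. In \cite{N R}, surjectivity is proved by ordering certain terms of the topological Drinfeld coproduct (called hinges) and removing them one by one, which requires controlling the slopes and hinges of each correction term. Injectivity is then deduced from the pairing. The result is extended to other shuffle algebras, and from lines to curves, in \cite{N New}. Baumann \cite[Section 2]{B} proved the analogous statement for connected graded bialgebras with an ordinary coproduct, by removing the corners of a convex polygon one by one. An integral version of \eqref{eqn:main iso} is obtained in \cite{ZZ} from semiorthogonal decompositions. The argument below needs no hinges or polygons, no Cartan elements and no topological coproduct, and it proves (a) without the pairing.

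\medskip

\noindent The recursion that we use is classical. It computes the projector onto coinvariants in the fundamental theorem of Hopf modules \cite{LS} (see \cite{MM} for freeness results in the connected graded case, and \cite{HS} for decompositions of braided Hopf algebras obtained from Hopf modules). Our contribution is to apply it to $\delta$. The restriction of $\delta$ to $\CB^+_{\bm}$ is the coproduct $\Delta_{\bm}$ of \cite{N R}, up to Cartan elements and constants. The use of coassociativity in Proposition \ref{prop:coaction} and of a top component in the injectivity argument have counterparts in \cite{B, N R}. The comparison of numbers of variables in Proposition \ref{prop:pairing}, and the passage from (a) and (b) to (c), follow \cite{N R}. All of these steps are proved in full below. Besides the fact that $\CA^+$ is an algebra, the only result that we quote is Theorem \ref{thm:generate}, which is already needed to define the pairing.

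\medskip

\noindent Section \ref{sec:shuffle} collects the definitions. In Section \ref{sec:one} we prove \eqref{eqn:intro one}, and in Section \ref{sec:all} we deduce Theorem \ref{thm:main}.

\section{The shuffle algebra and its pairing}
\label{sec:shuffle}

\subsection{}

Let $E$ be the set of edges of $Q$, let $\#_{ij}$ be the number of edges $i \rightarrow j$, and let $\BF = \BQ(q,t_e)_{e \in E}$ be the ground field. We take $0 \in \BN$, and write:
$$
\bk \cdot \bl = \sum_{i \in I} k_i l_i \qquad \text{and} \qquad \#(\bk,\bl) = \sum_{i,j \in I} k_i l_j \#_{ij}
$$
With $\varepsilon_{ij}$ equal to $1$ if $i = j$ and to $0$ otherwise, set:
\begin{equation}
\label{eqn:zeta}
\zeta_{ij}(x) = \left( \frac {1-xq^{-1}}{1-x} \right)^{\varepsilon_{ij}} \prod_{e : i \rightarrow j} \left( \frac 1{t_e} - x \right) \prod_{e : j \rightarrow i} \left( 1 - \frac {t_e}{qx} \right)
\end{equation}
Each of our variables has a color in $I$. If $X$ is a finite set of variables, the vector $[X] \in \BN^I$ counts its elements of each color. For disjoint sets $Y$ and $Z$, we put:
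\begin{equation}
\label{eqn:zeta sets}
\zeta(Y,Z) = \prod_{y \in Y} \prod_{z \in Z} \zeta_{\text{color}(y), \text{color}(z)} \left( \frac yz \right)
\end{equation}
Let $\CV_{\bn}$ be the space of Laurent polynomials in $n_i$ variables of each color $i$, which are symmetric in the variables of each color, and let $\CV = \bigoplus_{\bn \in \BN^I} \CV_{\bn}$. For $F \in \CV$, we denote by $F(X)$ the component of $F$ in $\CV_{[X]}$, evaluated at $X$. In the same way, a tensor $T \in \CV \otimes \CV$ is described by its values $T(Y,Z)$. The \textbf{shuffle product} on $\CV$ is:
\begin{equation}
\label{eqn:product}
(F * F')(X) = \sum_{X = Y \sqcup Z} F(Y) F'(Z) \zeta(Y,Z)
\end{equation}

\begin{definition}
\label{def:shuffle}
The \textbf{shuffle algebra} $\CS \subset \CV$ is cut out by the following wheel conditions. For every edge $e : i \rightarrow j$, we require $F$ to vanish when three distinct variables of colors $(i,j,i)$ are set to $(w,t_ew,qw)$, and also when three distinct variables of colors $(j,i,j)$ are set to $(w,qw/t_e,qw)$.
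\end{definition}

\noindent It is standard that $\CS$ is closed under \eqref{eqn:product}, see \cite[Section 2]{N Wheel}. We set:
$$
\CA^+ = \CS \qquad \text{and} \qquad \CA^- = \CS^{\op}
$$
and denote the products in these algebras by juxtaposition. An element of $\CA^\pm$ which lies in $\CV_{\bn}$ and has homogeneous degree $d$ is given the bidegree:
$$
(\hdeg, \vdeg) = (\pm \bn, d)
$$
The word ``homogeneous'' will always refer to this bidegree when applied to elements of $\CA^\pm$.

\subsection{}

If $P$ is a Laurent polynomial, let $\deg_Z P$ be the largest total degree in the variables $Z$ of a monomial of $P$ (so $\deg_Z 0 = -\infty$). Let $\overline{P}$ be the result of replacing every variable of $P$ by its inverse. The following restates \cite[Definitions 3.3 and 3.6]{N R}, and adds a strict version.

\begin{definition}
\label{def:slope}
Let $\bm \in \BQ^I$. The graded subspaces $\CA^\pm_{\leq \bm} \subset \CA^\pm$ of elements of \textbf{slope} $\leq \bm$ consist of those $F \in \CA^+$, respectively $G \in \CA^-$, such that:
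\begin{align}
\deg_Z F(Y \sqcup Z) &\leq \bm \cdot [Z] + \#([Z],[Y]) \label{eqn:slope plus} \\
\deg_Z \overline{G}(Y \sqcup Z) &\leq \bm \cdot [Z] + \#([Y],[Z]) \label{eqn:slope minus}
\end{align}
for all $Y,Z$. The subspaces $\CA^\pm_{<\bm}$ are defined by asking that these inequalities be strict whenever $Z \neq \varnothing$. The \textbf{slope subalgebra} $\CB^\pm_{\bm}$ is spanned by the homogeneous elements of $\CA^\pm_{\leq \bm}$ for which $\vdeg = \bm \cdot \hdeg$.
\end{definition}

\noindent Note that all these spaces contain $1$. The graded pieces of $\CB^\pm_{\bm}$ are finite-dimensional: taking $Z$ to be a single variable bounds each exponent on one side, while the sum of the exponents is fixed.

\subsection{}

Let $e_{i,d} \in \CA^+$ and $f_{i,d} \in \CA^-$ denote the monomial $z^d$ in one variable of color $i$. A product of such elements will be called a \textbf{word}.

\begin{theorem}[{\cite[Theorem 1.2]{N Wheel}}]
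\label{thm:generate}
The words span $\CA^+$ and $\CA^-$.
\end{theorem}

\noindent On $\CA^+ \otimes \CA^-$, the Hopf pairing of \cite[Section 2]{N R} is given by the formulas:\footnote{The normalization $\langle e_{i,d}, f_{i,-d} \rangle = \gamma_i \in \BF^\times$ of \cite{N R} multiplies both formulas by $\gamma_{i_1} \dots \gamma_{i_n}$. This amounts to an automorphism of $\CA^-$ which rescales each graded piece, so it does not affect Theorem \ref{thm:main}.}
\begin{align}
\langle F, f_{i_1,d_1} \dots f_{i_n,d_n} \rangle &= \int_{|z_1| \ll \dots \ll |z_n|} \frac {z_1^{d_1} \dots z_n^{d_n} F(z_1,\dots,z_n)}{\prod_{a<b} \zeta_{i_ai_b}(z_a/z_b)} \label{eqn:pairing plus} \\
\langle e_{i_1,d_1} \dots e_{i_n,d_n}, G \rangle &= \int_{|z_1| \gg \dots \gg |z_n|} \frac {z_1^{d_1} \dots z_n^{d_n} G(z_1,\dots,z_n)}{\prod_{a<b} \zeta_{i_bi_a}(z_b/z_a)} \label{eqn:pairing minus}
\end{align}
Here $z_a$ has color $i_a$, and $\int$ is the constant term of the expansion in the indicated range. We may take these formulas as the definition of the pairing.\footnote{By Theorem \ref{thm:generate}, it suffices to see that they agree on a pair of words. Both are then sums over the color-preserving matchings of the letters of the two words. In each summand, the $\zeta$ factors of two variables cancel if these variables come in the same order in both words. If $y$ precedes $z$ in the $f$-word and follows it in the $e$-word, both formulas contain the factor $\zeta(\{z\},\{y\})/\zeta(\{y\},\{z\})$, expanded for $|y| \ll |z|$.} Only opposite bidegrees pair non-trivially. The pairing is non-degenerate: if $\langle F, \CA^- \rangle = 0$, then every coefficient of the expansion of $F/\prod_{a<b} \zeta_{i_ai_b}(z_a/z_b)$ vanishes, so $F = 0$, and the same goes for $G$.

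\medskip

\noindent If two subspaces $U^\pm \subset \CA^\pm$ have dual bases $\{u_s^\pm\}$, their \textbf{canonical tensor} is the formal sum $\sum_s u_s^+ \otimes u_s^-$. As usual, we identify it with the operator $F \mapsto \sum_s u_s^+ \langle F, u_s^- \rangle$ on $U^+$, so it does not depend on the choice of bases. This defines $\CR'$ and $\CR'_{\bm}$. The existence of the necessary dual bases will be part of our proof.

\subsection{}
\label{sub:symmetry}

Let $Q^{\op}$ be obtained by reversing the edges of $Q$. This replaces $\zeta_{ij}$ by $\zeta_{ji}$, and $\#(\bk,\bl)$ by $\#(\bl,\bk)$. Inverting the variables turns the wheel conditions for $Q$ into those for $Q^{\op}$. Hence \eqref{eqn:product} shows that $F \mapsto \overline{F}$ gives algebra isomorphisms:
$$
\CA^\pm(Q) \xrightarrow{\ \sim \ } \CA^\mp(Q^{\op})
$$
They exchange \eqref{eqn:slope plus} with \eqref{eqn:slope minus}, so they match all the subspaces of Definition \ref{def:slope}. They also exchange \eqref{eqn:pairing plus} with \eqref{eqn:pairing minus}, so $\langle F, G \rangle_Q = \langle \overline{G}, \overline{F} \rangle_{Q^{\op}}$. Since $Q$ is arbitrary, we may therefore swap the roles of $+$ and $-$ in any statement below.

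\section{Splitting off one slope}
\label{sec:one}

\subsection{}

Let $\zeta^\circ_{ij}(x)$ be the leading term of $\zeta_{ij}(x)$ as $x \rightarrow 0$. It is a non-zero multiple of $x^{-\#_{ji}}$, and \eqref{eqn:zeta} shows that:
\begin{equation}
\label{eqn:limits}
\lim_{x \rightarrow 0} \frac {\zeta_{ij}(x)}{\zeta^\circ_{ij}(x)} = 1 \qquad \text{and} \qquad \lim_{x \rightarrow 0} \frac {\zeta_{ji}(1/x)}{\zeta^\circ_{ij}(x)} \text{ is finite}
\end{equation}
Define $\zeta^\circ(Y,Z)$ as in \eqref{eqn:zeta sets}. It is a monomial of total degree $0$, and of degree $\#([Z],[Y])$ in the variables $Z$. Consider the map:
\begin{equation}
\label{eqn:d}
D : \CA^+ \longrightarrow \CA^+ \otimes \CA^+, \qquad D(F)(Y,Z) = \frac {F(Y \sqcup Z)}{\zeta^\circ(Y,Z)}
\end{equation}
The right-hand side is a Laurent polynomial which satisfies the wheel conditions in $Y$ and in $Z$, so it does lie in the ordinary tensor product. The map $D$ preserves the total bidegree. It is coassociative, because $(D \otimes \Id)D(F)$ and $(\Id \otimes D)D(F)$ both have the values:
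$$
\frac {F(X \sqcup Y \sqcup Z)}{\zeta^\circ(X,Y) \zeta^\circ(X,Z) \zeta^\circ(Y,Z)}
$$
We do not claim that $D$ is multiplicative.

\medskip

\noindent Fix $\bm$ for the rest of this Section, and call $\vdeg - \bm \cdot \hdeg$ the \textbf{excess} of a homogeneous element. Condition \eqref{eqn:slope plus} says that $F \in \CA^+_{\leq \bm}$ if and only if the second tensor factors of $D(F)$ have excess $\leq 0$. For such an $F$, let $\delta(F)$ be the part of $D(F)$ whose second factor has excess $0$. In other words:
\begin{equation}
\label{eqn:delta}
\delta(F)(Y,Z) = \lim_{\xi \rightarrow \infty} \frac {D(F)(Y,\xi Z)}{\xi^{\bm \cdot [Z]}}
\end{equation}
and the existence of these limits is equivalent to $F \in \CA^+_{\leq \bm}$. The term with $Z = \varnothing$ is $F \otimes 1$. Thus, for $F \in \CA^+_{\leq \bm}$ we have:
\begin{equation}
\label{eqn:coinvariants}
F \in \CA^+_{<\bm} \quad \Leftrightarrow \quad \delta(F) = F \otimes 1
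\end{equation}

\begin{proposition}
\label{prop:coaction}
We have $\delta(\CA^+_{\leq \bm}) \subset \CA^+_{\leq \bm} \otimes \CB^+_{\bm}$ and $(\delta \otimes \Id) \delta = (\Id \otimes \delta) \delta$.
\end{proposition}

\begin{proof}
Take $F \in \CA^+_{\leq \bm}$, and decompose the tensor:
$$
(D \otimes \Id) D(F) = (\Id \otimes D) D(F)
$$
according to the excesses $\alpha, \beta$ of its second and third factors. The two sides show, respectively, that $\beta \leq 0$ and $\alpha + \beta \leq 0$ in every non-zero component.

The part with $\beta = 0$ is $(D \otimes \Id)\delta(F)$. There $\alpha \leq 0$, which means that $\delta(F) \in \CA^+_{\leq \bm} \otimes \CA^+$. The part with $\alpha + \beta = 0$ is $(\Id \otimes D)\delta(F)$. There $\beta \leq 0$, which means that $\delta(F) \in \CA^+ \otimes \CA^+_{\leq \bm}$. As the second factors of $\delta(F)$ have excess $0$, the inclusion follows. Finally, $(\delta \otimes \Id) \delta(F)$ and $(\Id \otimes \delta) \delta(F)$ are both equal to the part with $\alpha = \beta = 0$.
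\end{proof}

\begin{proposition}
\label{prop:linear}
The spaces $\CA^+_{\leq \bm}$ and $\CB^+_{\bm}$ are subalgebras, and:
\begin{equation}
\label{eqn:linear}
\delta(aF) = (a \otimes 1) \delta(F)
\end{equation}
for all $a \in \CA^+_{<\bm}$ and $F \in \CA^+_{\leq \bm}$.
\end{proposition}

\begin{proof}
Let $a,F \in \CA^+_{\leq \bm}$. By \eqref{eqn:product} and \eqref{eqn:d}, $D(aF)(Y,Z)$ is the sum over all decompositions $Y = Y' \sqcup Y''$ and $Z = Z' \sqcup Z''$ of:
$$
D(a)(Y',Z') \, D(F)(Y'',Z'') \cdot \zeta(Y',Y'') \, \zeta(Z',Z'') \cdot \frac {\zeta(Y',Z'')}{\zeta^\circ(Y',Z'')} \cdot \frac {\zeta(Z',Y'')}{\zeta^\circ(Y'',Z')}
$$
Replace $Z$ by $\xi Z$, divide by $\xi^{\bm \cdot [Z]}$ and let $\xi \rightarrow \infty$. The first two factors contribute $\delta(a)(Y',Z') \, \delta(F)(Y'',Z'')$, and the next two do not depend on $\xi$. By \eqref{eqn:limits}, the first fraction tends to $1$ and the second has a finite limit. So the limit \eqref{eqn:delta} exists for $aF$, and hence $\CA^+_{\leq \bm}$ is a subalgebra. Since excess is additive, so is $\CB^+_{\bm}$.

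If $a \in \CA^+_{<\bm}$, then by \eqref{eqn:coinvariants} only the summands with $Z' = \varnothing$ survive. This gives:
$$
\delta(aF)(Y,Z) = \sum_{Y = Y' \sqcup Y''} a(Y') \, \delta(F)(Y'',Z) \, \zeta(Y',Y'')
$$
which is \eqref{eqn:linear}.
\end{proof}

\noindent If $b \in \CB^+_{\bm}$ is homogeneous, then the term of $\delta(b)$ with $Y = \varnothing$ is $1 \otimes b$. Therefore, \eqref{eqn:linear} implies that for all $a \in \CA^+_{<\bm}$:
\begin{equation}
\label{eqn:top}
\delta(ab) = a \otimes b + \Big( \text{tensors whose second factor has fewer variables than } b \Big)
\end{equation}

\subsection{}

We come to the main step. We will write $\delta(F) = \sum F_1 \otimes F_2$ with homogeneous factors, in such a way that one summand is $F \otimes 1$. If $F$ is homogeneous, then in all the other summands $F_1$ has fewer variables than $F$. Hence the equation:
\begin{equation}
\label{eqn:recursion}
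F = \sum \pi(F_1) F_2
\end{equation}
recursively defines a linear map $\pi : \CA^+_{\leq \bm} \rightarrow \CA^+_{\leq \bm}$, which preserves the bidegree.

\begin{proposition}
\label{prop:split}
Multiplication gives an isomorphism:
$$
\CA^+_{<\bm} \otimes \CB^+_{\bm} \xrightarrow{\ \sim \ } \CA^+_{\leq \bm}
$$
whose inverse is $(\pi \otimes \Id) \delta$.
\end{proposition}

\begin{proof}
We show that $\pi(F) \in \CA^+_{<\bm}$ for homogeneous $F$, by induction on the number of variables. Let us compute $\delta(F)$ in two ways:
\begin{equation}
\label{eqn:two ways}
\sum \delta \Big( \pi(F_1) F_2 \Big) = \delta(F) = \sum \Big( \pi(F_1) \otimes 1 \Big) \delta(F_2)
\end{equation}
The first equality is $\delta$ applied to \eqref{eqn:recursion}. For the second, apply \eqref{eqn:recursion} to the first tensor factor of $\delta(F)$, and use $(\delta \otimes \Id)\delta = (\Id \otimes \delta)\delta$.

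By the induction hypothesis and \eqref{eqn:linear}, the two sums in \eqref{eqn:two ways} agree term by term, except possibly for the term $F_1 \otimes F_2 = F \otimes 1$. So they agree for this term as well:
$$
\delta(\pi(F)) = \pi(F) \otimes 1
$$
By \eqref{eqn:coinvariants}, this completes the induction. Formula \eqref{eqn:recursion} now says that $(\pi \otimes \Id)\delta$ is a right inverse to multiplication.

For injectivity, write a non-zero tensor as $\sum_s a_s \otimes b_s$, where the $a_s \in \CA^+_{<\bm}$ are non-zero and the $b_s \in \CB^+_{\bm}$ are homogeneous and linearly independent. Let $N$ be the largest number of variables of any $b_s$. By \eqref{eqn:top}, the part of $\delta(\sum_s a_sb_s)$ whose second factor has $N$ variables is the sum of $a_s \otimes b_s$ over those $b_s$ with $N$ variables. This is non-zero, so $\sum_s a_sb_s \neq 0$.
\end{proof}

\begin{example}
Let $Q$ have one vertex $i$ and no edges, and take $\bm = 2$ and $F = z_1^2+z_2^2$. Then $\delta(F) = F \otimes 1 + e_{i,0} \otimes e_{i,2}$, and so:
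$$
\pi(F) = F - e_{i,0} e_{i,2} = (q^{-1}-1) z_1z_2
$$
This element lies in $\CB^+_1 \subset \CA^+_{<2}$.
\end{example}

\subsection{}

By Subsection \ref{sub:symmetry}, we also have an isomorphism $\CA^-_{<\bm} \otimes \CB^-_{\bm} \cong \CA^-_{\leq \bm}$. The two isomorphisms respect the pairing, in the following sense.

\begin{proposition}
\label{prop:pairing}
For all $a^\pm \in \CA^\pm_{<\bm}$ and $b^\pm \in \CB^\pm_{\bm}$, we have:
$$
\langle a^+ b^+, a^- b^- \rangle = \langle a^+, a^- \rangle \langle b^+, b^- \rangle
$$
\end{proposition}

\begin{proof}
We first claim that:
\begin{equation}
\label{eqn:adjoint}
\langle F, GG' \rangle = \sum \langle F_1, G \rangle \langle F_2, G' \rangle
\end{equation}
for all $F \in \CA^+_{\leq \bm}$ and all homogeneous $G,G' \in \CA^-$ such that $G'$ has excess $0$. We may assume that $G$ and $G'$ are words. Let $Y$ and $Z$ be the variables attached to their letters in \eqref{eqn:pairing plus}. The integrand of $\langle F, GG' \rangle$ is then:
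$$
\left[ D(F)(Y,Z) \cdot \frac {\zeta^\circ(Y,Z)}{\zeta(Y,Z)} \right] K_G(Y) K_{G'}(Z)
$$
where $K_G$ and $K_{G'}$ are the kernels with which \eqref{eqn:pairing plus} computes $\langle -, G \rangle$ and $\langle -, G' \rangle$. Since $K_{G'}$ is homogeneous of degree $-\bm \cdot [Z]$, the constant term only involves the part of the square bracket of degree $\bm \cdot [Z]$ in $Z$. Now $D(F)(Y,Z)$ has degree at most $\bm \cdot [Z]$ in $Z$, while the fraction expands as $1$ plus terms of negative degree in $Z$. So this part is $\delta(F)(Y,Z)$, which proves \eqref{eqn:adjoint}.

We may assume that $a^\pm$ and $b^\pm$ are homogeneous. By Subsection \ref{sub:symmetry}, we may also assume that $b^-$ has at least as many variables as $b^+$. Apply \eqref{eqn:adjoint} with $F = a^+b^+$, $G = a^-$ and $G' = b^-$. In formula \eqref{eqn:top} for $\delta(a^+b^+)$, all the terms other than $a^+ \otimes b^+$ have too few variables in their second factor to pair with $b^-$.
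\end{proof}

\section{From one slope to all slopes}
\label{sec:all}

\subsection{}
\label{sub:ordered}

We now prove Theorem \ref{thm:main}. Fix $\bm$ and $\bth$, and abbreviate the subscript $\bm + r\bth$ to $r$. The left-hand side of \eqref{eqn:main iso} is the union of the spaces:
\begin{equation}
\label{eqn:finite}
\CB^\pm_{r_1} \otimes \dots \otimes \CB^\pm_{r_k}, \qquad r_1 < \dots < r_k
\end{equation}
which are embedded in one another by inserting $1$'s. The image in $\CA^\pm$ of a pure tensor in \eqref{eqn:finite} will be called an \textbf{ordered product} with slopes $r_1,\dots,r_k$. Since $\bth$ has positive entries, we have $\CA^\pm_{\leq s} \subset \CA^\pm_{<r}$ whenever $s<r$. As $\CA^\pm_{\leq s}$ is an algebra, it follows that:
$$
\CB^\pm_{r_1} \dots \CB^\pm_{r_{k-1}} \subset \CA^\pm_{\leq r_{k-1}} \subset \CA^\pm_{<r_k}
$$
We may thus apply Section \ref{sec:one} at the slope $r_k$, and argue by induction on $k$. Proposition \ref{prop:split} shows that multiplication is injective on \eqref{eqn:finite}, and Proposition \ref{prop:pairing} gives \eqref{eqn:main pairing}. This proves (b) and the injectivity in (a).

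\subsection{}
\label{sub:surjective}

For surjectivity, it is enough to treat $\CA^+$. Given a non-zero $F \in \CA^+$ of bidegree $(\bn,d)$ with $\bn \neq \bzero$, let:
$$
\rho(F) = \max_{\substack{[Y]+[Z] = \bn \\ Z \neq \varnothing}} \frac {\deg_Z F(Y \sqcup Z) - \#([Z],[Y]) - \bm \cdot [Z]}{\bth \cdot [Z]}
$$
Thus $F \in \CA^+_{\leq r}$ if and only if $\rho(F) \leq r$, and $F \in \CA^+_{<r}$ if and only if $\rho(F) < r$. For fixed $(\bn,d)$, the possible values of $\rho$ are rational numbers with bounded denominators, and they are bounded below (take $Y = \varnothing$). So we may use induction on the number of variables, and then on $\rho(F)$ within each bidegree. We claim that $F$ is a linear combination of ordered products with slopes $\leq \rho(F)$.

\medskip

\noindent Indeed, Proposition \ref{prop:split} at the slope $r = \rho(F)$ allows us to write:
$$
F = \sum_s a_s b_s, \qquad a_s \in \CA^+_{<r}, \quad b_s \in \CB^+_r
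$$
where $a_s$ and $b_s$ are non-zero and homogeneous, with bidegrees adding up to $(\bn,d)$. Each $a_s$ which is not a scalar has $\rho(a_s) < r$. Moreover, it has either fewer variables than $F$, or the same bidegree as $F$. By induction, every $a_s$ is a linear combination of ordered products with slopes $<r$. The claim follows, and with it (a).

\subsection{}

It remains to prove (c). If $b \in \CB^+_r$ is orthogonal to $\CB^-_r$, then by (b) it is orthogonal to every ordered product in $\CA^-$. These span $\CA^-$ by (a), so $b = 0$. The same holds with the signs exchanged. As $\CB_r^\pm$ have finite-dimensional graded pieces, they have dual homogeneous bases $\{b^\pm_{r,s}\}_s$, which we choose to contain $b^\pm_{r,0} = 1$.

\medskip

\noindent By (a) and (b), the ordered products of these basis elements form dual bases of $\CA^+$ and $\CA^-$. Summing over all families $(s_r)_{r \in \BQ}$ with $s_r = 0$ for almost all $r$, we get:
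$$
\CR' = \sum_{(s_r)} \ \prod_{r \in \BQ}^{\rightarrow} b^+_{r,s_r} \otimes \prod_{r \in \BQ}^{\rightarrow} b^-_{r,s_r} = \prod_{r \in \BQ}^{\rightarrow} \left( \sum_s b^+_{r,s} \otimes b^-_{r,s} \right) = \prod_{r \in \BQ}^{\rightarrow} \CR'_{\bm+r\bth}
$$
where the infinite product is expanded by taking the term $1 \otimes 1$ from almost all factors. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The proof of \emph{(a)} for $\CA^+$ only used that $\CS$ is a graded subalgebra of $\CV$ with $D(\CS) \subset \CS \otimes \CS$. It therefore applies to every such subalgebra, including $\CV$ itself, over any field and for any non-zero values of $q$ and $t_e$.
\end{remark}

\begin{remark}
Section \ref{sec:one} does not involve $\bth$, and it holds for all $\bm \in \BR^I$. One may therefore replace the line $\bm + r\bth$ by a curve $\bp : \BR \rightarrow \BR^I$ whose coordinates are increasing bijections, as in \cite{N New}. In Subsection \ref{sub:surjective}, one defines $\rho(F)$ as the least $r$ such that $F \in \CA^+_{\leq \bp(r)}$. This number satisfies $\bp(r) \cdot \bn \geq d$, and $\bp(r) \cdot \bk \in \BZ$ for some non-zero $\bk \in \BN^I$ with $\bk \leq \bn$. Its possible values again form a well-ordered set, so the induction is unchanged.
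\end{remark}

\begin{thebibliography}{99}

\bibitem{B} P.~Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, arXiv:2401.10340.

\bibitem{BS} I.~Burban, O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012), 1171--1231.

\bibitem{HS} I.~Heckenberger, K.~Sch\"afer, \emph{A decomposition theorem for pointed braided Hopf algebras}, arXiv:2209.11543.

\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{MM} J.~W.~Milnor, J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{N Tor} A.~Negu\c{t}, \emph{Quantum toroidal and shuffle algebras}, Adv. Math. 372 (2020), arXiv:1302.6202.

\bibitem{N Wheel} A.~Negu\c{t}, \emph{Shuffle algebras for quivers and wheel conditions}, J. Reine Angew. Math. 795 (2023), arXiv:2108.08779.

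\bibitem{N R} A.~Negu\c{t}, \emph{Shuffle algebras for quivers and $R$-matrices}, J. Inst. Math. Jussieu 22 (2023), arXiv:2109.14517.

\bibitem{N New} A.~Negu\c{t}, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem{ZZ} Y.~Zhou, T.~Zhu, \emph{The K\"unneth formula for preprojective stacks and integral slope factorization for the twisted Hall product}, arXiv:2612.13185.

\end{thebibliography}

\end{document}
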